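\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hc}[1]{\mathcal{H}^{#1}}
\newcommand{\de}{\partial}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normu}[1]{\|#1\|_{L^1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
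\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Non-rigidity of $\mathcal{A}$-free measures: a short proof]{A short proof of the non-rigidity of the absolutely continuous part of $\mathcal{A}$-free measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of De Masi and Gasparetto which determines, for a scalar first-order operator $\Ac$, the dimensions $k$ such that every $L^1$ field becomes $\Ac$-free after adding a $k$-rectifiable measure. Existence is obtained by pushing the field onto a lattice of parallel $k$-planes, and sharpness by projecting the equation. The same construction proves their results on vector-valued operators and their conjecture on the exterior derivative.
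\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Alberti \cite[Theorem 3]{Alb}, every $f\in L^1(\R^d,\R^d)$ can be made $\curl$-free by adding a $(d-1)$-rectifiable measure of mass at most $C\normu{f}$. De Masi and Gasparetto \cite{DG} studied the same phenomenon for the operators
\[
\Ac\mu=\big(\dive(A^1\mu),\dots,\dive(A^n\mu)\big),\qquad A^1,\dots,A^n\in\R^{d\times m},
\]
acting on $\R^m$-valued distributions on $\R^d$, and introduced the following notion.

\begin{definition}
The operator $\Ac=(A^1,\dots,A^n)$ is \emph{$k$-balanceable} if, for some constant $C$, each $f\in L^1(\R^d,\R^m)$ admits an $\R^m$-valued $k$-rectifiable measure $\sigma$ with
\[
\Ac(f+\sigma)=0,\qquad |\sigma|(\R^d)\le C\normu{f}.
\]
\end{definition}

The purpose of this note is to simplify the proofs of their results. The principal one settles the scalar case $n=1$, in which $\Ac f=\sum_{i,j}A_{ij}\de_if_j$.

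\begin{theorem}[{\cite[Theorem 1.2]{DG}}]\label{thm:scalar}
Let $\Ac=(A)$ and $r\coloneqq\rank A>0$.
\begin{enumerate}[label=\alph*)]
\item\label{it:a} If $d+1-r\le k\le d$, then $\Ac$ is $k$-balanceable.
\item\label{it:b} For a suitable $f\in L^1(\R^d,\R^m)$, no Radon measure $\sigma$ concentrated on an $\Hc{d+1-r}$-null set solves $\Ac(f+\sigma)=0$. Hence $\Ac$ is not $k$-balanceable when $k\le d-r$; for $r=1$ this excludes all $k<d$.
\end{enumerate}
\end{theorem}

In part \ref{it:b} we only require $\sigma$ to be locally finite. The other two theorems of \cite{DG} concern systems obeying an algebraic assumption, recalled below as Condition \ref{cond}.

\begin{theorem}[{\cite[Theorem 1.5]{DG}}]\label{thm:vector}
Condition \ref{cond} implies that $\Ac$ is $(d-1)$-balanceable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{DG}}]\label{thm:lusin}
Under Condition \ref{cond} there is $C=C(\Ac)$ with the following property. Given a nonempty open set $\Omega\subset\R^d$ of finite measure, $f\in L^1(\Omega,\R^m)$ and $\eps>0$, one can find an open set $U\subset\Omega$ with $\Lc^d(U)<\eps\Lc^d(\Omega)$ and $h\in C^0(\Omega,\R^m)$ such that
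\[
h=f\ \text{ in }\Omega\setminus U,\qquad \Ac h=0\ \text{ in }\Omega,\qquad
\norm{h}_{L^p(\Omega)}\le C\eps^{\frac1p-1}\norm{f}_{L^p(\Omega)}\quad\forall p\in[1,+\infty].
\]
\end{theorem}

Our argument also proves \cite[Conjecture 5.3]{DG}, whose case $k=d-1$ is \cite[Corollary 1.6]{DG}.

\begin{corollary}\label{cor:forms}
Let $1\le p\le d-1$ and $0\le k\le d-1$. On $p$-forms, the exterior derivative is $k$-balanceable exactly when $k\ge d-p$.
\end{corollary}

In \cite{DG}, part \ref{it:a} of Theorem \ref{thm:scalar} is reduced to the indicator of a cube by Lebesgue differentiation and a Vitali covering, and the cube is balanced by means of an infinitely branched tree. Part \ref{it:b} combines a disintegration, a coarea inequality for Hausdorff measures and the dimensional estimates of \cite{ADHR}. We need none of these tools. Each part follows from one push-forward, and no result beyond basic measure theory and distribution theory is used.

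Other approaches are known for the extreme values of $k$. For the divergence, the case $k=d-1$ is derived in \cite{ARlusin} by applying a linear map to the gradient given by Alberti's theorem. The case $k=1$ is essentially contained in \cite[Proposition 3.3]{AM}, which relies on the polyhedral approximation of flat chains, and so is the endpoint $k=d-p$ of Corollary \ref{cor:forms}. A related filling lemma is proved in \cite{ARNV} through Arens--Eells duality. Very recently, \cite{ARfill} obtained almost optimal fillings on rectifiable sets for constant-rank operators with spanning wave cone. Note that a scalar operator with $0<r<d$ does not have constant rank.

Several of the ideas below are borrowed. Removing a small error by iteration goes back to \cite{Alb}, and we use it in the form of \cite[Proposition 3.3]{AM}; the iteration in Section \ref{sec:lusin} also follows \cite{Alb}. Lemma \ref{lmm:lattice} is an elementary instance of the homotopy formula which underlies the Federer--Fleming deformation theorem \cite[4.1.9, 4.2.9]{Fed}. Coordinate projections are the classical way to bound the dimension of a normal current \cite[4.1.20--4.1.21]{Fed}, and potentials were used for the present problem in \cite{ARlusin}. What shortens the proof is the observation that, for a well-chosen lattice of parallel planes, the error of the deformation is again an $L^1$ field, and an arbitrarily small one. For systems, we observe that Condition \ref{cond} provides a first-order potential.

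Section \ref{sec:reduction} reduces balanceability to an algebraic identity. We then prove Theorem \ref{thm:scalar} in Section \ref{sec:scalar}, Theorem \ref{thm:vector} in Section \ref{sec:vector}, Corollary \ref{cor:forms} in Section \ref{sec:forms} and Theorem \ref{thm:lusin} in Section \ref{sec:lusin}.

\section{Notation and reduction to an algebraic identity}\label{sec:reduction}

Derivatives are distributional, and a function $f\in L^1$ is identified with the measure $f\Lc^d$.

\medskip
\noindent\begin{tabular}{lp{0.8\textwidth}}
$\de_a$ & the derivative $a\cdot\nabla$ along a vector $a\in\R^d$;\\
$P_\#\mu$ & the push-forward $E\mapsto\mu(P^{-1}(E))$ of a real or vector measure $\mu$;\\
$q(Q)$ & the center of a cube $Q$;\\
$\M^k(\R^d,\R^m)$ & the $k$-rectifiable measures, that is, the measures $\theta\Hc{k}\llcorner E$ with $E$ countably $k$-rectifiable and $\theta\in L^1(\Hc{k}\llcorner E,\R^m)$.
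\end{tabular}
\medskip

Throughout this section $0\le k\le d-1$. We first write a smooth function as a $k$-rectifiable measure plus the divergence of a field whose derivatives in $k$ prescribed directions are small.

\begin{lemma}\label{lmm:lattice}
Let $N\subset\R^d$ be a subspace of dimension $d-k$, let $\phi\in C_c^\infty(\R^d)$ and $\delta>0$. There are $\nu\in\M^k(\R^d,\R)$ and $X\in L^1(\R^d,N)$ such that
\[
\dive X=\phi-\nu,\qquad |\nu|(\R^d)\le\normu{\phi},
\]
and such that $\de_aX\in L^1$, with $\normu{\de_aX}\le\delta\normu{\de_a\phi}$, for every $a\in N^\perp$.
\end{lemma}

\begin{proof}
Partition $N$ into half-open cubes $Q$ of diameter $\delta$. For $x=y+z$, with $y\in Q$ and $z\in N^\perp$, set
\[
w(x)\coloneqq q(Q)-y,\qquad P_t(x)\coloneqq x+tw(x),\qquad t\in[0,1].
\]
The measure $\nu\coloneqq(P_1)_\#\phi$ has mass at most $\normu\phi$. It is $k$-rectifiable, since it is carried by the $k$-planes $q(Q)+N^\perp$, where it has density $\int_Q\phi(y+z)\dif y$ with respect to $\Hc{k}$.

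Define an $N$-valued measure $X$ by requiring, for bounded Borel vector fields $\Psi$, that
\begin{equation}\label{eq:X}
\int\Psi\cdot\dif X=\int_0^1\!\int_{\R^d}\phi(x)\,w(x)\cdot\Psi(P_t(x))\dif x\dif t.
\end{equation}
For $t<1$ the map $P_t$ is affine and injective on each set $Q+N^\perp$, so preimages of Lebesgue null sets are null. Hence $X\in L^1$, and $\normu X\le\delta\normu\phi$ because $|w|\le\delta$.

If $\Psi=\nabla\psi$ with $\psi\in C_c^\infty(\R^d)$, integration in $t$ turns the right-hand side of \eqref{eq:X} into $\int\phi\,(\psi\circ P_1-\psi)\dif x$. This means $\dive X=\phi-\nu$.

Finally, for $a\in N^\perp$ we have $w(x+a)=w(x)$ and $P_t(x+a)=P_t(x)+a$. Integrating by parts along the lines parallel to $a$, we see that $\de_aX$ is given by \eqref{eq:X} with $\de_a\phi$ in place of $\phi$. The last assertion follows.
\end{proof}

\begin{proposition}\label{prop:reduction}
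Let $\Fc$ be a basis of $\R^m$. Suppose that each $v\in\Fc$ admits a subspace $N\subset\R^d$ of dimension $d-k$ and a finite sum $\Rc=\sum_jR_j\de_{a_j}$, with $a_j\in N^\perp$ and $R_j\colon N\to\R^m$ linear, such that
\begin{equation}\label{eq:identity}
\Ac(v\dive X)=\Ac(\Rc X)\qquad\forall X\in L^1(\R^d,N).
\end{equation}
Then $\Ac$ is $k$-balanceable.
\end{proposition}

\begin{proof}
Every $f\in L^1(\R^d,\R^m)$ decomposes as $f=\sum_{v\in\Fc}\rho_vv$, with $\sum_v|\rho_vv|\le C_0|f|$ and $C_0=C_0(\Fc)$.

\smallskip\noindent\textbf{$\bullet$ Step 1: balancing up to a small error.}
We claim that, for every $f$ and every $\eta>0$, there are $\sigma\in\M^k(\R^d,\R^m)$ and $g\in L^1(\R^d,\R^m)$ with
\[
\Ac(f+\sigma)=\Ac g,\qquad|\sigma|(\R^d)\le C_0\normu f,\qquad\normu g\le\eta.
\]
It suffices to prove this for $f=\rho v$, with $1$ in place of $C_0$. Choose $\phi\in C_c^\infty(\R^d)$ with $\normu\phi\le\normu\rho$ and $\normu{(\rho-\phi)v}\le\eta/2$. Take $\nu$ and $X$ from Lemma \ref{lmm:lattice}, with $\delta$ so small that $\normu{\Rc X}\le\eta/2$. Setting $\sigma\coloneqq-v\nu$, we have
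\[
f+\sigma=(\rho-\phi)v+v\dive X.
\]
By \eqref{eq:identity}, the claim holds with $g\coloneqq(\rho-\phi)v+\Rc X$.

\smallskip\noindent\textbf{$\bullet$ Step 2: iteration.}
Starting from $f_0\coloneqq f\ne0$, Step 1 gives $f_j\in L^1$ and $\sigma_j\in\M^k$ such that
\[
\Ac(f_j+\sigma_j)=\Ac f_{j+1},\qquad\normu{f_j}\le2^{-j}\normu f,\qquad|\sigma_j|(\R^d)\le2^{-j}C_0\normu f.
\]
The series $\sigma\coloneqq\sum_{j\ge0}\sigma_j$ converges in mass, so $\sigma$ is $k$-rectifiable and $|\sigma|(\R^d)\le2C_0\normu f$. Moreover $\Ac(f+\sigma)=\lim_j\Ac f_{j}=0$.
\end{proof}

\section{Scalar operators}\label{sec:scalar}

Here $\Ac\mu=\dive(A\mu)$, and $A\mu$ takes values in the $r$-dimensional space $A(\R^m)$. Given $v\in\R^m$, this space contains $r-1$ independent directions orthogonal to $Av$. In part \ref{it:a} we move mass along these directions, and in part \ref{it:b} we integrate them out.

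\subsection{Proof of part \ref{it:a} of Theorem \ref{thm:scalar}}
For $k=d$ take $\sigma=-f$. Otherwise, fix $v\in\R^m$ and let $a\coloneqq Av$. Since $d-k\le r-1$, there is a subspace $N\subset A(\R^m)\cap a^\perp$ of dimension $d-k$. Choose a linear map $R\colon N\to\R^m$ such that $AR$ is the identity of $N$. For every $X\in L^1(\R^d,N)$,
\[
\Ac(v\dive X)=\de_a\dive X=\dive(\de_aX)=\Ac(R\,\de_aX).
\]
As $a\in N^\perp$, Proposition \ref{prop:reduction} applies.\qed

\subsection{Proof of part \ref{it:b} of Theorem \ref{thm:scalar}}
Choose orthonormal coordinates in which $A(\R^m)=\spn(e_1,\dots,e_r)$, and $v\in\R^m$ with $Av=e_1$. Set
\[
\rho(x)\coloneqq x_1^{-1/2}\,\ind{(0,1)^d}(x),\qquad f\coloneqq\rho v,\qquad\pi(x)\coloneqq(x_1,x_{r+1},\dots,x_d)\in\R\times\R^{d-r}.
\]
Suppose that $\Ac(f+\sigma)=0$, where $\sigma$ is concentrated on a set $E$ with $\Hc{d+1-r}(E)=0$. Then $\mu\coloneqq\rho e_1+A\sigma$ is divergence-free, and $\mu_j=0$ for $j>r$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $(0,1)^d$. We estimate the finite measure
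\[
\nu\coloneqq\pi_\#(\chi\mu_1)=\pi_\#\rho+\pi_\#\big(\chi\,(A\sigma)_1\big)
\]
on the strips $S_\tau\coloneqq(0,\tau)\times\R^{d-r}$, for $0<\tau<1$.

The first summand is absolutely continuous. The second is singular, because $\pi$ is Lipschitz and therefore $\pi(E)$ is Lebesgue null in $\R^{d+1-r}$. Hence
\begin{equation}\label{eq:lower}
|\nu|(S_\tau)\ge(\pi_\#\rho)(S_\tau)=2\sqrt\tau.
\end{equation}

Now let $\zeta\in C_c^\infty(S_\tau)$ with $|\zeta|\le1$, and set $\psi(t,z)\coloneqq\int_0^t\zeta(s,z)\dif s$, so that $|\psi|\le\tau$. The function $\psi\circ\pi$ does not depend on $x_2,\dots,x_r$. Testing $\dive\mu=0$ with $\chi\,(\psi\circ\pi)$ thus gives
\[
\int\zeta\dif\nu=-\int(\psi\circ\pi)\,\nabla\chi\cdot\dif\mu\le\tau\int|\nabla\chi|\dif|\mu|.
\]
Taking the supremum over $\zeta$, we find $|\nu|(S_\tau)\le C\tau$ with $C$ independent of $\tau$. This contradicts \eqref{eq:lower} as $\tau\to0$.

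The last assertion follows because countably $k$-rectifiable sets are $\Hc{d+1-r}$-null when $k\le d-r$.\qed

\section{Vector-valued operators}\label{sec:vector}

The assumption in Theorems \ref{thm:vector} and \ref{thm:lusin} is \cite[Condition 4.1]{DG}, which up to notation reads as follows.

\begin{condition}\label{cond}
To each vector $v$ of some basis $\Fc$ of $\R^m$ one can associate matrices $B^1,\dots,B^n$ with the same span as $A^1,\dots,A^n$, vectors $g_1,\dots,g_n\in\R^m$, a unit vector $e\in\R^d$ and a possibly empty orthonormal system $b_1,\dots,b_s\in\R^d$, so that:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $(B^1v,\dots,B^nv)=(b_1,\dots,b_s,0,\dots,0)$;
\item\label{c2} $B^ig_i=e$ for $i\le s$;
\item\label{c3} $B^\ell g_i\in\spn(b_1,\dots,b_s)$ for $\ell\ne i$;
\item\label{c4} $B^\ell g_i\cdot B^jv=-B^\ell g_j\cdot B^iv$ for all $\ell,i,j$.
\end{enumerate}
\end{condition}

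We use it only through the following identity.

\begin{lemma}\label{lmm:potential}
In the setting of Condition \ref{cond}, the vectors $b_i$ are orthogonal to $e$, and every scalar distribution $u$ satisfies
\[
\Ac\Big(v\,\de_eu-\sum_{i\le s}g_i\,\de_{b_i}u\Big)=0.
\]
\end{lemma}

\begin{proof}
Taking $\ell=i=j\le s$ in \ref{c4} gives $e\cdot b_i=0$. By \ref{c2} and \ref{c3} we can then write, for $i\le s$,
\[
B^\ell g_i=\delta_{\ell i}\,e+\sum_{j\le s}c^\ell_{ij}b_j,\qquad c^\ell_{ij}\coloneqq B^\ell g_i\cdot b_j,
\]
and $c^\ell_{ij}=-c^\ell_{ji}$ by \ref{c4}. Using this antisymmetry and \ref{c1}, we obtain
\[
\dive\Big(B^\ell\sum_{i\le s}g_i\,\de_{b_i}u\Big)
=\sum_{i\le s}\delta_{\ell i}\,\de_{b_i}\de_eu+\sum_{i,j\le s}c^\ell_{ij}\,\de_{b_i}\de_{b_j}u
=\dive(B^\ell v\,\de_eu).
\]
Each $A^\ell$ is a linear combination of $B^1,\dots,B^n$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
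For $v\in\Fc$ let $N\coloneqq\spn(e)$ and $\Rc X\coloneqq\sum_{i\le s}g_i\,\de_{b_i}(X\cdot e)$. Then $b_i\in N^\perp$, and Lemma \ref{lmm:potential} with $u=X\cdot e$ is precisely \eqref{eq:identity}. We conclude by Proposition \ref{prop:reduction}.
\end{proof}

\section{An example: the exterior derivative}\label{sec:forms}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Let $k\ge d-p$ and let $v=\dif x_I$ belong to the standard basis of $\Lambda^p(\R^d)$. Choose $N\subset\spn\{e_i: i\in I\}$ of dimension $d-k$, and denote by $\iota$ the interior product. For $i,j\in I$ we have $\dif x_j\wedge\iota_{e_i}v=\delta_{ij}v$. Hence every $X\in L^1(\R^d,N)$ satisfies
\[
\dif(\iota_Xv)=v\dive X+\sum_{j\notin I}\dif x_j\wedge\iota_{\de_jX}v.
\]
The left-hand side is closed, and $e_j\in N^\perp$ for $j\notin I$. Thus \eqref{eq:identity} holds with $-\Rc X$ equal to the last sum, and Proposition \ref{prop:reduction} applies.

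Conversely, if the exterior derivative is $k$-balanceable, so is each of its components. The coefficient of $\dif x_1\wedge\dots\wedge\dif x_{p+1}$ in $\dif\omega$ is a scalar operator of rank $p+1$ acting on $\omega$. Part \ref{it:b} of Theorem \ref{thm:scalar} then gives $k\ge d-p$.
\end{proof}

\section{The Lusin-type property}\label{sec:lusin}

In view of Lemma \ref{lmm:potential}, Theorem \ref{thm:lusin} could be deduced from \cite[Theorem 1]{Alb}. We prove it directly instead, by thickening the hyperplanes of Lemma \ref{lmm:lattice} into thin slabs. Let $\lambda$ be the Lebesgue measure on $\Omega$, normalized to have mass $1$, and let $\norm\cdot_p$ be the norm of $L^p(\lambda)$. This normalization does not affect the statement, and it makes $\norm\cdot_p$ nondecreasing in $p$.

\begin{lemma}\label{lmm:lusin}
Assume Condition \ref{cond}. For $f\in L^1(\Omega,\R^m)$, $\eps\in(0,1]$ and $\eta>0$, there is $h\in C_c^\infty(\Omega,\R^m)$ with
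\[
\Ac h=0,\qquad\lambda(\{|f-h|>\eta\})<\eps,\qquad\norm h_p\le C_1\eps^{\frac1p-1}\norm f_p\quad\forall p\in[1,+\infty],
\]
where $C_1=C_1(\Ac)$.
\end{lemma}

\begin{proof}
Treating each component with $\eps/m$ and $\eta/m$, we may suppose that $f=\rho v$ with $v\in\Fc$ and $\norm\rho_1>0$. Mollifying the restriction of $\rho$ to a large compact set, we obtain $\phi\in C_c^\infty(\Omega)$ such that
\[
\norm\phi_p\le\norm\rho_p\quad\forall p,\qquad\lambda(\{|f-\phi v|>\eta/2\})<\eps/2.
\]
Take $\beta\in C_c^\infty((0,\eps/2))$ with $0\le\beta\le4/\eps$ and $\int\beta=1$, and extend it from $[0,1]$ to a $1$-periodic function.

Let $0<\delta<\dist(\supp\phi,\de\Omega)$ and write $x=te+z$, with $z\perp e$. The hyperplanes $\{t\in\delta\mathbb Z\}$ cut the lines parallel to $e$ into segments of length $\delta$. Let $\bar\phi(x)$ be the mean of $\phi$ on the segment containing $x$, and define
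\[
\psi(x)\coloneqq\bar\phi(x)\beta(t/\delta),\qquad u(x)\coloneqq\int_{-\infty}^t(\phi-\psi)(\tau e+z)\dif\tau.
\]
Both functions are smooth, because $\beta$ vanishes near the integers.

Since $\phi-\psi$ has mean zero on every segment, the integral defining $u(x)$ may start from the initial point of the segment containing $x$. Differentiating under the integral sign, we get $|\de_{b_i}u|\le2\delta\norm{\nabla\phi}_\infty$. Moreover, $u$ and $\psi$ vanish outside the segments which meet $\supp\phi$, and these lie in a compact subset of $\Omega$. Thus $u\in C_c^\infty(\Omega)$. By Fubini's theorem, and Jensen's inequality on each segment,
\[
\lambda(\{\psi\ne0\})\le\eps/2,\qquad\norm\psi_p\le\norm\beta_{L^p(0,1)}\norm\phi_p\le4\eps^{\frac1p-1}\norm\rho_p.
\]

The field $h\coloneqq v\,\de_eu-\sum_{i\le s}g_i\,\de_{b_i}u$ is $\Ac$-free by Lemma \ref{lmm:potential}, and for small $\delta$ it satisfies
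\[
\norm{h-(\phi-\psi)v}_\infty\le\min\{\eta/2,\norm f_1\}.
\]
Therefore $\lambda(\{|f-h|>\eta\})<\eps$ and $\norm h_p\le(2+4\eps^{\frac1p-1})\norm f_p\le6\eps^{\frac1p-1}\norm f_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lusin}]
If $\eps>1$ or $\norm f_1=0$, then $h=0$ works. Otherwise, for $j\ge0$ set
\[
\eps_j\coloneqq2^{-j-1}\eps,\qquad\eta_j\coloneqq2^{-j-1}\eps_{j+1}\norm f_1.
\]
Starting from $f_0\coloneqq f$, let $h_j$ be given by Lemma \ref{lmm:lusin} for $f_j,\eps_j,\eta_j$, and put
\[
E_j\coloneqq\{|f_j-h_j|>\eta_j\},\qquad f_{j+1}\coloneqq(f_j-h_j)\ind{\Omega\setminus E_j}.
\]
Then $|f_{j+1}|\le\eta_j$, and so $\norm{h_{j+1}}_\infty\le2^{-j-1}C_1\norm f_1$. Hence $h\coloneqq\sum_{j\ge0}h_j$ converges uniformly, is continuous and $\Ac$-free, and satisfies
\[
\norm h_p\le\norm{h_0}_p+C_1\norm f_1\le3C_1\eps^{\frac1p-1}\norm f_p\qquad\forall p\in[1,+\infty].
\]
Outside $E\coloneqq\bigcup_jE_j$ we have $f-(h_0+\dots+h_j)=f_{j+1}\to0$, that is, $f=h$. Since $\lambda(E)<\eps$, outer regularity provides an open set $U$ with $E\subset U\subset\Omega$ and $\lambda(U)<\eps$.
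\end{proof}

\end{document}
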